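# A short proof of critical-norm blow-up for the intercritical inhomogeneous NLS with inverse-square potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Cardoso and Farah proved that the critical Lebesgue norm of a blow-up solution of the three-dimensional intercritical inhomogeneous NLS with inverse-square potential grows at least like some power of $|\log(T^*-t)|$, if the solution is radial or $\sigma<2/3$. We give a short, self-contained proof. It uses one virial weight and an induction on the levels of the kinetic energy. It also gives the stronger bounds $\|u(t)\|_{L^p}^p\gtrsim|\log(T^*-t)|$ and $\|u(t)\|_{\dot H^s}^2\gtrsim|\log(T^*-t)|$ for the two critical norms.

## 1. Introduction

On $\mathbb R^3$ consider
$$
i\partial_tu=\mathcal Lu-F(u),\qquad \mathcal L=-\Delta+\frac a{|x|^2},\qquad F(u)=|x|^{-b}|u|^{2\sigma}u, \tag{1}
$$
where $a\ge0$, $0\le b<\frac32$ and $\frac{2-b}3<\sigma<2-b$. Put
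$$
s=\frac32-\frac{2-b}{2\sigma}\in(0,1),\qquad p=\frac{6\sigma}{2-b}=\frac6{3-2s},\qquad X=\dot H^s\cap\dot H^1\subset L^p\cap L^6,
$$
$$
K=\int|\nabla u|^2+a\frac{|u|^2}{|x|^2},\qquad N=\int|x|^{-b}|u|^{2\sigma+2},\qquad E=\frac K2-\frac N{2\sigma+2}.
$$

Each $u_0\in X$ has a unique maximal solution $u\in C([0,T^*);X)$. The flow conserves $E$ and preserves radial symmetry. If $T^*<\infty$, then $\|u(t)\|_X$ is unbounded. The appendix proves these facts and shows that $u$ is the solution considered in [2]. Throughout we assume
$$
u_0\text{ is radial,}\quad\text{or}\quad\sigma<\tfrac23. \tag{H}
$$

### Previous results

Merle and Raphaël [10] treated radial solutions with $a=b=0$. They proved that if $T^*<\infty$, then for some $\alpha>0$,
$$
\|u(t)\|_p\ge|\log(T^*-t)|^\alpha\qquad\text{for }t\text{ near }T^*. \tag{2}
$$
For the cubic equation, where $p=3$, they obtained $\alpha=1/12$.

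Cardoso and Farah [3, 4] extended this to $a=0$, $b>0$ under (H), assuming a lower bound on the growth of $K$. Campos, Cardoso and Farah [2, Theorem 1.3] proved (2) for $a,b>0$ under (H) alone, with an unspecified $\alpha$.

All proofs known to me follow [10]. They bootstrap a Morrey–Campanato seminorm together with a space-time gradient bound on parabolic regions, which requires a separate momentum estimate. They then select good times, transport mass backwards from these times, and extract disjoint annuli. In [2] several of these steps are referred to [3, 4], and the lower bound on $K$ comes from scale-sharp nonlinear Strichartz estimates.

### What is new

Unless stated otherwise, constants depend only on $a,b,\sigma$.

**Theorem 1.** *Assume* (H). *For any two times $t,t'\in[0,T^*)$,*
$$
K(t)\le C\,K(t')\exp\Big(C\min\big\{\|u(t)\|_p^p,\ \||x|^{-s}u(t)\|_2^2\big\}\Big).
$$

**Theorem 2.** *Assume* (H) *and $T^*<\infty$. For all $t$ close enough to $T^*$,*
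$$
\|u(t)\|_p\ge c\,|\log(T^*-t)|^{1/p},\qquad \|u(t)\|_{\dot H^s}\ge c\,|\log(T^*-t)|^{1/2}.
$$
*In particular,* (2) *holds for every $0<\alpha<1/p$.*

Theorem 2 contains [2, Theorem 1.3] in its whole range. For the radial cubic NLS it improves the exponent $1/12$ to $1/3$. The exponents $1/p$ and $1/2$ are exactly those of the asymptotically self-similar solutions constructed by Li [9] for $a=b=0$. In the cubic case that construction uses the profile of [7].

The other blow-up theorem of [2], for nonpositive energy, follows in a few lines (Corollary 7).

The proof needs no Morrey–Campanato seminorm, parabolic regions or annuli. Apart from the Cauchy theory, it uses no dispersive estimate. Its tools are energy conservation, the virial identity, and the inequalities of Hölder, Hardy and Sobolev. There are three simplifications.

1. The virial weight has a power tail. The localized variance $V_R$ then controls its own error terms.
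2. We stop the solution when $K$ first reaches prescribed levels. At such times Cauchy–Schwarz bounds the momentum $V_R'$, and the lengths of the time intervals never enter.
3. The lower bound on $K$ near $T^*$ is derived from energy conservation.

**Credit.** Running the virial identity backwards from time $t$ and collecting a contribution from each scale is the idea of [10]. The exterior estimates adapt those of Ogawa–Tsutsumi [11] and Cardoso–Farah [4]. The slowly growing factor in Proposition 5 imitates Tao's frequency envelopes. Lemma 6 adapts the energy method of [5, §3.3].

### Scaling and two inequalities

Equation (1) is invariant under time translation, under $u\mapsto\bar u(-t)$, and under
$$
u\mapsto\lambda^{3/2-s}u(\lambda^2t,\lambda x).
$$
This scaling multiplies $K$, $N$ and $E$ by $\lambda^{2-2s}$. We assume $u\not\equiv0$, so $K>0$ at all times by uniqueness.

Hölder's inequality gives
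$$
N(f)\le\big\||x|^{-1}f\big\|_2^b\,\|f\|_6^{2-b}\,\|f\|_p^{2\sigma},\qquad
N(f)\le\big\||x|^{-1}f\big\|_2^b\,\|f\|_6^{3\sigma}\,\|f\|_2^{2-b-\sigma}. \tag{3}
$$
By Hardy and Sobolev, $\||x|^{-1}f\|_2+\|f\|_6\lesssim\|\nabla f\|_2$. The first inequality therefore shows that $N$ is finite on $X$. The second gives, by Hölder and duality,
$$
\|F(f)\|_{H^{-1}}\lesssim N(f)^{\frac{2\sigma+1}{2\sigma+2}}. \tag{4}
$$
Thus (1) is an equation in $H^{-1}$.

## 2. The virial weight

Fix one of the alternatives in (H) that holds, and set
$$
(\mu,\gamma)=\Big(\frac{b+2\sigma}{2+\sigma},\frac{2+\sigma}{2-\sigma}\Big)\quad\text{(radial case)},\qquad
(\mu,\gamma)=\Big(\frac b{2-\sigma},\frac{2-\sigma}{2-3\sigma}\Big)\quad(\sigma<\tfrac23).
$$
In both cases $\gamma>1$. The identity $3\sigma+b=2+2\sigma s$ gives $\mu=s+(1-s)/\gamma$, so $s<\mu<1$.

Write $r=|x|$. Choose a smooth radial function $\phi$, positive for $r>0$, such that
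$$
\phi=r^2\ \text{ for }r\le1,\qquad \phi''\le2,\qquad \phi=\text{const}\cdot r^{-2\mu}\ \text{ for large }r.
$$
For example, take $\phi(r)=h(r/L)\int_0^r2\rho\,\chi(\rho)\,d\rho$ with $L$ large. Here $\chi$ and $h$ are smooth and equal to $1$ on $[0,1]$, $\chi$ is nonincreasing, $h>0$, and on $[2,\infty)$ we have $\chi=0$ and $h=r^{-2\mu}$.

It follows that $\phi'/r\le2$, $\phi\le r^2$ and $|\nabla^j\phi|\lesssim r^{-j}\phi$. In particular $|\nabla\phi|^2\lesssim\phi$. Define
$$
V_R(t)=\int R^2\phi(x/R)\,|u(t)|^2,\qquad v_R=R^{-2-2s}V_R .
$$
Scaling by $\lambda$ turns $v_R$ into $v_{\lambda R}$.

**Summing over scales.** With $\omega=r^{2s}\phi$ we have
$$
v_R=\int\omega(x/R)\,|x|^{3-2s}|u|^2\,\frac{dx}{|x|^3}.
$$
Since $\mu>s$, the function $\omega$ is bounded and $\int_0^\infty\omega\,dr/r<\infty$. Jensen's inequality and Fubini's theorem give, for $m\ge1$,
$$
\sup_Rv_R^m+\int_0^\infty v_R^m\,\frac{dR}R\lesssim_m\int\big(|x|^{3-2s}|u|^2\big)^m\frac{dx}{|x|^3}. \tag{5}
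$$
The last integral equals $\||x|^{-s}u\|_2^2$ for $m=1$, and $\|u\|_p^p$ for $m=p/2$.

**The virial identities.** With $\psi=R^2\phi(\cdot/R)$, the standard identities, justified in the appendix, are
$$
\begin{aligned}
V_R'&=2\operatorname{Im}\int\bar u\,\nabla\psi\cdot\nabla u,\\
V_R''&=4\int\nabla^2\psi(\nabla u,\nabla\bar u)+\int\Big(4a\frac{\psi'}{r^3}-\Delta^2\psi\Big)|u|^2
-\frac2{\sigma+1}\int\Big(\sigma\Delta\psi+b\frac{\psi'}r\Big)\frac{|u|^{2\sigma+2}}{r^b}.
\end{aligned} \tag{6}
$$
By Cauchy–Schwarz there is a constant $C_1$, independent of $R$, such that
$$
|V_R'|\le2C_1\sqrt{V_RK}. \tag{7}
$$
Hence, for every $R$,
$$
\sqrt{V_R(t)}\le\sqrt{V_R(0)}+\ell(t),\qquad\text{where}\quad \ell(t)=C_1\int_0^t\sqrt K. \tag{8}
$$

Put $g(y)=y+y^\gamma$.

**Lemma 3.** *There is $\kappa\in(0,1)$ with the following property. At any time at which*
$$
E\le\kappa K\qquad\text{and}\qquad g(v_R)\le\kappa R^{2-2s}K,
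$$
*we have $V_R''\le-\sigma sK$ and $R^{2-2s}K>\kappa$.*

*Proof.* By scaling take $R=1$, and write $V=V_1$. Then $\int_{r>1}r^{-2\mu}|u|^2\lesssim V$. Let $N_{\rm ext}$ be the part of $N$ over $\{r>1\}$.

In the case $\sigma<2/3$, Hölder and Sobolev give
$$
N_{\rm ext}=\int_{r>1}\big(|u|^6\big)^{\sigma/2}\big(r^{-2\mu}|u|^2\big)^{1-\sigma/2}\lesssim K^{3\sigma/2}V^{1-\sigma/2}.
$$
In the radial case we have, for $r\ge1$,
$$
r^{2-\mu}|u(r)|^2\le2\int_r^\infty\rho^{-\mu}|u|\,|\partial_\rho u|\,\rho^2\,d\rho\lesssim\sqrt{KV}.
$$
Since $b+\sigma(2-\mu)=2\mu$, this gives $r^{-b}|u|^{2\sigma}\lesssim(KV)^{\sigma/2}r^{-2\mu}$. Hence $N_{\rm ext}\lesssim K^{\sigma/2}V^{1+\sigma/2}$.

In both cases $N_{\rm ext}\lesssim K^\beta(V^\gamma)^{1-\beta}$ for some $\beta\in(0,1)$. Using $\mu<1$ and $g(V)\le\kappa K$, we obtain
$$
\int_{r>1}\frac{|u|^2}{r^2}+N_{\rm ext}\lesssim\kappa^{1-\beta}K. \tag{9}
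$$

The eigenvalues $\phi''$ and $\phi'/r$ of $\nabla^2\phi$ are at most $2$, and $\phi=r^2$ for $r\le1$. So (6) and (9) give
$$
V''\le8K-\frac{8(1+\sigma s)}{\sigma+1}N+C\kappa^{1-\beta}K
=16(1+\sigma s)E-8\sigma sK+C\kappa^{1-\beta}K.
$$
For small $\kappa$ this is at most $-\sigma sK$.

For small $\kappa$ we also have $N=(\sigma+1)(K-2E)\ge K/2$ and $N_{\rm ext}\le K/4$. Therefore
$$
\frac K4\le\int_{r<1}r^{-b}|u|^{2\sigma+2}\le\|r^{-b}\|_{L^{3/(2-\sigma)}(r<1)}\|u\|_6^{2\sigma+2}\lesssim K^{1+\sigma},
$$
where the norm of $r^{-b}$ is finite because $b<2-\sigma$. Thus $K\ge c$ with $c>0$ independent of $\kappa$. Take $\kappa<c$. ∎

## 3. Proof of Theorem 1

The next lemma describes what happens while $K$ falls to a given level $k$.

**Lemma 4.** *There is a constant $C_0$ with the following property. Let $R,k,B>0$. Suppose that $K\ge k$ on $[\tau_0,\tau_1]$ and that*
$$
E\le\kappa k,\qquad C_0V_R(\tau_0)K(\tau_0)\le Bk,\qquad g(R^{-2-2s}B)\le\kappa R^{2-2s}k.
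$$
*Then $V_R\le B$ and $V_R''\le-\sigma sK$ on $[\tau_0,\tau_1]$. If also $K(\tau_1)=k$, then $\ell(\tau_1)-\ell(\tau_0)\lesssim\sqrt B$.*

*Proof.* Initially $V_R(\tau_0)\le B/C_0$. As long as $V_R\le B$, Lemma 3 gives $V_R''\le-\sigma sK\le-\sigma sk$. So $V_R$ lies below a concave parabola. Maximizing the parabola and using (7),
$$
V_R(t)\le V_R(\tau_0)+\frac{V_R'(\tau_0)^2}{2\sigma sk}\le\Big(1+\frac{2C_1^2}{\sigma s}\Big)\frac B{C_0}.
$$
Choose $C_0$ so that the right side is $B/2$. The first assertion follows by continuity.

If $K(\tau_1)=k$, then $V_RK\le Bk$ at both endpoints. By (7),
$$
\sigma s\sqrt k\int_{\tau_0}^{\tau_1}\sqrt K\le\sigma s\int_{\tau_0}^{\tau_1}K\le V_R'(\tau_0)-V_R'(\tau_1)\lesssim\sqrt{Bk}.\qquad∎
$$

In such a step the product $V_RK$ grows by at most a fixed factor, however far $K$ falls. Its natural size at scale $R$ is $R^{4s}$. Since $s>0$, passing to a much larger scale absorbs the fixed factor, and the lemma can be iterated.

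Set $\delta=2s/(1+\gamma)$.

**Proposition 5.** *There are $\theta,\varepsilon\in(0,1)$ with the following property. Let $u$ be a solution on $[0,T]$ satisfying* (H), *and let $\lambda>0$ satisfy*
$$
\lambda^{2-2s}K(0)>\kappa,\qquad\lambda^{2-2s}K(T)\le\kappa^2. \tag{10}
$$
*Then $v_{\lambda\theta^j}(0)>\varepsilon\,\theta^{-\delta j}$ for some integer $j\ge0$.*

*Proof.* By scaling take $\lambda=1$. Then $E\le K(T)/2\le\kappa^2$. For a small $\theta$, fixed below, and $j\ge0$, define
$$
R_j=\theta^j,\qquad k_j=\kappa R_j^{2s-2-\gamma\delta},\qquad A_j=\tfrac12\kappa^2R_j^{2+2s-\delta},\qquad\varepsilon=A_1.
$$
The levels $k_j$ increase from $\kappa$ to infinity, so $E\le\kappa k_j$. The definitions give
$$
A_{j+1}\le\theta^2A_j,\qquad A_{j+1}k_{j+1}=\theta^{2s}A_jk_j,\qquad g(R_j^{-2-2s}A_j)\le\kappa R_j^{2-2s}k_j. \tag{11}
$$
Suppose the conclusion fails. This says exactly that $V_{R_j}(0)\le A_{j+1}$ for all $j\ge0$.

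Let $t_j$ be the first time in $[0,T]$ at which $K\le k_j$. Then $t_{j+1}\le t_j$, and $t_j=0$ for large $j$. We prove by downward induction that
$$
V_{R_j}(t_j)\le A_j\qquad\text{and}\qquad\ell(t_j)\le\sqrt{A_j}. \tag{12}
$$

This is clear if $t_j=0$. Suppose that $t_j>0$ and that (12) holds for $j+1$. Then $K\ge k_j$ on $[t_{j+1},t_j]$, and $K(t_j)=k_j$. By (8), $V_{R_j}(t_{j+1})\le4A_{j+1}$. Hence
$$
V_{R_j}(t_{j+1})K(t_{j+1})\le4A_{j+1}k_{j+1}=4\theta^{2s}A_jk_j.
$$
Put $B=4C_0\theta^{2s}A_j$, which is at most $A_j$ for small $\theta$. By (11), Lemma 4 applies on $[t_{j+1},t_j]$ with $R=R_j$ and $k=k_j$. It gives $V_{R_j}(t_j)\le A_j$ and
$$
\ell(t_j)\le\sqrt{A_{j+1}}+C\sqrt B\le(\theta+C'\theta^s)\sqrt{A_j}.
$$
The constant $C'$ does not depend on $\theta$ or $j$. A fixed small $\theta$ therefore closes the induction.

Now take $j=0$. Since $K(0)>\kappa$, we have $K(t_0)=\kappa$. By (11) and (12), Lemma 3 applies at time $t_0$ with $R=1$. It gives $K(t_0)>\kappa$, a contradiction. ∎

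*Proof of Theorem 1.* After translating time, and reversing it if necessary, we may assume $t=0$ and $t'=T>0$. Let $m\in\{1,p/2\}$. By Proposition 5, every $\lambda$ satisfying (10) obeys
$$
\varepsilon^m\le\sum_{j\ge0}\theta^{\delta mj}\,v_{\lambda\theta^j}(0)^m.
$$
Integrating over these $\lambda$ with respect to $d\lambda/\lambda$ gives
$$
\frac{\varepsilon^m}{2-2s}\log\frac{\kappa K(0)}{K(T)}\le\frac1{1-\theta^{\delta m}}\int_0^\infty v_R(0)^m\,\frac{dR}R.
$$
If no $\lambda$ satisfies (10), the left side is nonpositive and the inequality still holds. Now apply (5). ∎

## 4. Blow-up

**Lemma 6.** *If $T^*<\infty$, then $K(t)+|E|\ge c\,(T^*-t)^{-(1-s)}$ for all $t\in[0,T^*)$.*

*Proof.* By translation and scaling, it suffices to show that $K(0)+|E|=1$ implies $T^*\ge c$.

Let $0<t<\min\{1,T^*\}$, and suppose $K\le2$ on $[0,t]$. On this interval $N=(\sigma+1)(K-2E)\lesssim1$. By (1) and (4), $\|\partial_tu\|_{H^{-1}}\lesssim1$. So $w=u(t)-u_0$ satisfies
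$$
\|w\|_{H^{-1}}\lesssim t,\qquad\|\nabla w\|_2\lesssim1.
$$
Splitting frequencies at $t^{-1/2}$ gives $\|w\|_2^2\lesssim t$. Then (3) gives $N(w)\lesssim t^{(2-b-\sigma)/2}$. Since $N^{1/(2\sigma+2)}$ is a norm, there is $c\in(0,1)$ such that
$$
|K(t)-K(0)|=\frac{|N(t)-N(0)|}{\sigma+1}\le\frac12\qquad\text{if }t\le c.
$$
By continuity, $K(t)\le2$ and $\|u(t)-u_0\|_{H^1}\lesssim1$ for all $t<\min\{c,T^*\}$. As $H^1\subset X$, the solution is bounded in $X$ on this interval. Hence $T^*>c$. ∎

*Proof of Theorem 2.* By Theorem 1 with $t'=0$ and Lemma 6, for $t$ close to $T^*$,
$$
C\min\big\{\|u(t)\|_p^p,\ \||x|^{-s}u(t)\|_2^2\big\}\ge\log\frac{K(t)}{CK(0)}\ge\frac{1-s}2\,|\log(T^*-t)|.
$$
Hardy's inequality $\||x|^{-s}f\|_2\lesssim\|f\|_{\dot H^s}$ completes the proof. ∎

We also recover [2, Theorem 1.2].

**Corollary 7.** *Assume* (H), *$u_0\ne0$ and $E\le0$. Then $T^*<\infty$.*

*Proof.* Theorem 1 with $t=0$ gives a number $k>0$ such that $K\ge k$ on $[0,T^*)$. By (5), there is $D>0$ with $C_0v_R(0)K(0)\le Dk$ for all $R$. Choose $R$ so large that $g(D)\le\kappa R^{2-2s}k$. Lemma 4 with $B=DR^{2+2s}$ gives $V_R''\le-\sigma sk$ on $[0,T^*)$. Since $V_R\ge0$, the time $T^*$ is finite. ∎

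## Appendix. The Cauchy theory and the two identities

This appendix supplies the standard background, so that nothing above depends on [2]. We use Kato's contraction method and the usual regularization arguments (see [5, 12]).

Call $(q,r)$ admissible if $2/q+3/r=3/2$ and $2\le r\le6$. Space-time norms are taken over $[-T,T]$ with $T\le1$. Put $S=L^\infty L^2\cap L^2L^6$, which embeds in every admissible $L^qL^r$. We quote two published linear results, valid for $a\ge0$.

* **Strichartz estimates** ([1], combined with the Christ–Kiselev lemma [6]). If $(\tilde q,\rho)$ is admissible and $\rho<6$, then
$$
\|e^{-it\mathcal L}f\|_S\lesssim\|f\|_2,\qquad\Big\|\int_0^te^{-i(t-\tau)\mathcal L}G(\tau)\,d\tau\Big\|_S\lesssim\|G\|_{L^{\tilde q'}L^{\rho'}}.
$$
Both functions are continuous in time with values in $L^2$.

* **Equivalence of norms** ([8]). For $0<\nu\le1$ and $1<r<3/\nu$, we have $\|\mathcal L^{\nu/2}f\|_r\sim\||\nabla|^\nu f\|_r$. In particular, $X$ is the space $\dot H^s_a\cap\dot H^1_a$ of [2].

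**Nonlinear estimates.** Suppose that
$$
\|\mathcal L^{s/2}u\|_{L^\infty L^2}+\|\mathcal L^{1/2}u\|_S\le M. \tag{13}
$$
Constants may now depend on $M$. The equivalence of norms and the Hardy and Sobolev inequalities give two bounds:

* $|\nabla u|+|u|/|x|$ is bounded in every admissible $L^qL^r$ with $r<3$;
* $u$ is bounded in $L^{n(k)}L^k$ for $p\le k<\infty$, where $2/n(k)=\max\{0,\frac12-\frac3k\}$.

Let $W=|x|^{-b}|u|^{2\sigma}$, and let $m$ satisfy $b<3/m<2$. For small $\eta>0$ define $k_\pm\in(p,\infty)$ by
$$
\frac3m=(1\pm\eta)b+\frac{6\sigma}{k_\pm}.
$$
Hölder's inequality inside and outside the unit ball gives $\|W\|_m\lesssim\|u\|_{k_+}^{2\sigma}+\|u\|_{k_-}^{2\sigma}$. Moreover,
$$
\frac{4\sigma}{n(k_\pm)}+\frac3m=\max\Big\{\frac3m,\ \sigma+(1\pm\eta)b\Big\}<2.
$$
Hölder's inequality in time therefore gives, for some $\vartheta>0$,
$$
\|W\|_{L^hL^m}\lesssim T^\vartheta,\qquad\text{where }\ \frac2h+\frac3m=2. \tag{14}
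$$

For $\rho<6$ define $m(r)$ by $1/m(r)=1/\rho'-1/r$. Fix $\rho<6$ and $r_1<3$ so close to $6$ and $3$ that
$$
b+\sigma<\frac3{m(6)}<2,\qquad\max\{b,1\}<\frac3{m(r_1)}<\frac32.
$$
Let $Z=L^{\tilde q'}L^{\rho'}$, with $(\tilde q,\rho)$ admissible. By (14), $\|Wf\|_Z\lesssim T^\vartheta\|f\|_{L^qL^r}$ for the admissible pairs with $r\in\{r_1,6\}$. We have the pointwise bounds
$$
|F(u)-F(\tilde u)|\lesssim(W+\tilde W)|u-\tilde u|,\qquad|\nabla F(u)|\lesssim W\big(|\nabla u|+|u|/|x|\big).
$$
Use $r=6$ for the first and $r=r_1$ for the second. For $u,\tilde u$ satisfying (13), we get
$$
\|F(u)-F(\tilde u)\|_Z\lesssim T^\vartheta\|u-\tilde u\|_{L^2L^6},\qquad\|\mathcal L^{\nu/2}F(u)\|_Z\lesssim T^\vartheta\quad(\nu=0,s,1). \tag{15}
$$
Here the case $\nu=s$ follows by interpolation and the equivalence of norms.

Also, $F(u)=Wu$ is bounded in $L^2L^2$. Indeed, take $m=m(r_1)$ and $1/k=1/2-1/m$. Then $6<k<\infty$ and $1/h+1/n(k)=1/2$.

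**Existence and uniqueness.** Write $u=e^{-it\mathcal L}u_0+w$. The set
$$
\{w:\ \|w\|_S+\|\mathcal L^{1/2}w\|_S\le1\}
$$
is complete in the metric of $S$. On this set (13) holds with $M\lesssim1+\|u_0\|_X$. By (15), the map
$$
w\mapsto i\int_0^te^{-i(t-\tau)\mathcal L}F(u(\tau))\,d\tau
$$
is a contraction of this set when $T=T(\|u_0\|_X)$ is small. This gives a solution $u\in C([-T,T];X)$ with $\mathcal L^{s/2}u,\ \mathcal L^{1/2}u\in S$. By Sobolev embedding, $u$ belongs to the space in which [2] constructs its solutions.

For $m=m(6)$ and small $\eta$ we have $k_\pm<6$. The first estimate in (15) therefore needs only bounds in $L^\infty X$, and it gives uniqueness in $C([-T,T];X)$. So our maximal solution is that of [2], and radial symmetry is preserved. Since $T$ depends only on $\|u_0\|_X$, a solution that is bounded in $X$ on a finite interval can be continued.

**Energy conservation.** Let $J=e^{-\epsilon\mathcal L}$. Since $a\ge0$, its kernel is dominated by the free heat kernel. So for $1<r<\infty$ it is a contraction on $L^r$ and tends strongly to the identity as $\epsilon\to0$. Thus $Ju$ satisfies (13), and $Ju\to u$ in $C([-T,T];X)$.

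Put $G_\epsilon=JF(u)-F(Ju)$. The function $Ju$ is $C^1$ with values in $X$, and (1) gives
$$
\frac d{dt}E(Ju)=\operatorname{Re}\big\langle\mathcal L^{1/2}G_\epsilon,\,-iJ\mathcal L^{1/2}u\big\rangle+\operatorname{Re}\big\langle G_\epsilon,\,iJF(u)\big\rangle.
$$
By (15), $G_\epsilon\to0$ in $Z$. The uniform bounds above then give $\mathcal L^{1/2}G_\epsilon\rightharpoonup0$ in $Z$ and $G_\epsilon\rightharpoonup0$ in $L^2L^2$. The other two factors converge strongly, in $L^{\tilde q}L^\rho$ and $L^2L^2$ respectively. Integrating in time and letting $\epsilon\to0$ shows that $E(u)$ is constant.

**The virial identities (6).** Write (1) as $i\partial_tu+\Delta u=G$, with $G=a|x|^{-2}u-F(u)$. Under (H), $G$ is continuous in time with values in $L^2_{\rm loc}(\mathbb R^3\setminus\{0\})$. Indeed, radial $\dot H^1$ functions are bounded away from the origin, and $\sigma<2/3$ implies $2(2\sigma+1)<6$.

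Let $\psi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ be real and radial. Mollify the equation in $x$, integrate by parts, and remove the mollifier. Since $\bar uG$ is real, this gives the first identity in (6), and
$$
\frac{d^2}{dt^2}\int\psi|u|^2=4\int\nabla^2\psi(\nabla u,\nabla\bar u)-\int\Delta^2\psi\,|u|^2+\operatorname{Re}\int\bar G\,\big(4\nabla\psi\cdot\nabla u+2u\,\Delta\psi\big).
$$
One more integration by parts in the last term gives the second identity for this $\psi$.

Finally, apply both identities, integrated in time, to
$$
\psi_n=R^2\phi(x/R)\,\big[\chi(|x|/n)-\chi(n|x|)\big].
$$
Uniformly in $n$, we have $|\nabla^j\psi_n|\lesssim|x|^{-j}R^2\phi(x/R)\le|x|^{2-j}$. Every integrand is therefore dominated by a multiple of
$$
R^2\phi(x/R)|u|^2+|\nabla u|^2+|x|^{-2}|u|^2+|x|^{-b}|u|^{2\sigma+2},
$$
which is integrable by (3), (5) and Hardy's inequality. Letting $n\to\infty$ proves (6). The right sides of (6) are continuous in time, so $V_R\in C^2$.
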